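# COSMOLOGICAL LEVINSON THEOREM FOR ALL SHORT-RANGE POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Summary.** - For every potential on $\mathbb R^3$ that is $O(|x|^{-1-\mu})$ with $\mu>0$, a zero-energy resonance forces $\limsup_{k\to0}k^2\sigma(k)\ge2\pi$. Spherical symmetry, a prescribed tail and the absence of bound states are all unnecessary. For the s-wave the constant $2\pi$ is optimal. The Levinson value $\eta(0)=\pi/2$ can fail in this class, and it is replaced by a convexity law for the threshold eigenphases.

PACS 04.60 - Quantum gravity; 03.65.Nk - Scattering theory

&nbsp;

In a one-variable minisuperspace the Wheeler-DeWitt equation can be written as a Schrödinger equation at zero energy. Rosu [1] proposed to regard some of its solutions as half-bound states, which vanish at the origin and have a nonzero limit at infinity. From Levinson's theorem [2] he inferred that the s-wave phase shift satisfies $\eta(0)=\pi/2$, and hence that the s-wave cross section is infinite.

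The known justifications of this inference depend on the tail of the potential. For radial potentials with a finite first moment it is classical [3,4]. Newton [5] and Jensen and Kato [6] removed spherical symmetry for rapidly decaying potentials, where a resonance gives $\sigma\sim4\pi/k^2$; see [7] for a recent treatment. Jia, Nicoleau and Wang [8] proved a Levinson formula with fractional resonance weights for tails $q(\omega)/r^2$ with a rapidly decaying remainder. Low-energy scattering for supercritical inverse-square tails is studied in [9], and for slower tails of definite sign in [10,11]. I know of no threshold law for a general short-range potential, for which no resolvent expansion is available.

Here I obtain such a law from causality and positivity. Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\mathbb R^3)$, with $V$ real and
$$|V(x)|\le C(1+|x|)^{-1-\mu},\qquad\mu>0.\tag1$$
This is the widest power-law class with an ordinary scattering matrix, since $\mu=0$ admits a Coulomb tail. I use the following standard facts [12-14].

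- The wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist. Their common range is the spectral subspace of $H$ for $(0,\infty)$.
- They are unchanged if $H$ and $H_0$ are replaced by $D=\max(H,0)^{1/2}$ and $D_0=H_0^{1/2}$ (the invariance principle).
- In the representation $(\mathcal F\varphi)(k,\omega)=k\hat\varphi(k\omega)$, the operator $W_+^*W_-$ acts as a unitary $S(k)$ on $L^2(\mathbb S^2)$, with $S(k)-1$ compact.

Write the eigenvalues of $S(k)$ as $e^{2i\delta_j(k)}$, with $\delta_j\in(-\pi/2,\pi/2]$. The total cross section, averaged over incident directions, is
$$\sigma(k)=\frac{\pi}{k^2}\|S(k)-1\|_{\rm HS}^2=\frac{4\pi}{k^2}\sum_j\sin^2\delta_j(k).$$
For slow decay this sum may diverge at every $k$. The results are therefore stated for the finer object
$$\Gamma=\bigcap_{\varepsilon>0}\ \overline{\bigcup_{0<k<\varepsilon}\operatorname{spec}S(k)},$$
the set of threshold limit points of the eigenvalues.

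By a *zero-energy resonance* I mean a real solution $u\in H^2_{\rm loc}$ of $Hu=0$ that is positive outside a ball, is $O(|x|^{-1/2})$, and is not in $L^2$. It has *order* $\nu$ if $u=|x|^{-\nu+o(1)}$ at infinity, which requires $1/2\le\nu\le3/2$. The half-bound states of [1], for which $|x|u$ has a positive limit, have order 1. The resonance is *simple* if every solution of $Hv=0$ with $v=O(u)$ at infinity is a multiple of $u$. As shown below, this is automatic when $H\ge0$, the case considered in [1].

**Theorem 1.** - *Assume (1). If $H$ has a zero-energy resonance, then $\Gamma$ contains a point with $\operatorname{Re}z\le0$. Consequently*
$$\limsup_{k\to0}\|S(k)-1\|\ge\sqrt2,\qquad\limsup_{k\to0}k^2\sigma(k)\ge2\pi.\tag2$$

**Theorem 2.** - *Assume (1). If $H$ has a simple resonance of order $\nu$, then*
$$\operatorname{conv}\Gamma\ \cap\ \{te^{i\pi\nu}:t\ge0\}\ne\emptyset.\tag3$$
*If moreover $S(k)$ has a norm limit as $k\to0$, then $\liminf_{k\to0}k^2\sigma(k)\ge4\pi\sin^2(\pi\nu/2)$.*

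*If $V$ and $u$ are radial, both theorems also hold for the s-wave alone, without assuming simplicity. Here $S$ is replaced by $e^{2i\eta}$, $\Gamma$ by the limit set $\Gamma_0$ of $e^{2i\eta(k)}$, and $\sigma$ by $\sigma_0=4\pi k^{-2}\sin^2\eta$.*

Relation (3) is the general form of the Levinson relation of [1]. For a radial half-bound state it says that $\eta(k)$ either has $\pi/2$ as a limit point modulo $\pi$, or oscillates by at least $\pi/2$ as $k\to0$. The method also gives an inequality at finite energy, with constants independent of $V$.

**Theorem 3.** - *Assume (1) and that $H$ has no eigenvalues. Suppose $|\delta_j(k)|\le\theta$ for all $j$ and $0<k<k_1$. If $\beta=2\theta+2\rho k_1<\pi/2$, then for every ball $B$ of radius $\rho$*
$$H\ge\frac{k_1^2}{1+\sec\beta}\,\mathbf 1_B .$$

The last theorem shows that the bounds cannot be strengthened in the obvious ways.

**Theorem 4.** - *(a) For each $\nu\in[1/2,3/2)$ there is a radial $V=O(r^{-2})$ with a resonance of order $\nu$ and $\eta(k)\to\pi\nu/2$ modulo $\pi$. For $\nu=1/2$ it has $k^2\sigma_0\to2\pi$ and $\|S(k)-1\|\to\sqrt2$.*

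*(b) For each $\mu\in(0,1)$ there is a smooth radial $V$ satisfying (1), with a half-bound state and no bound states, for which $\Gamma_0$ is the whole unit circle and $\liminf_{k\to0}\sigma_0(k)=0$.*

The proofs rest on a sum rule. The passage from causality to analyticity goes back to van Kampen [15] and Lax and Phillips [16], and I use it through Friedlander's radiation field [17]. The additional step is to pair this field with its antipodal image and to exploit its sign at imaginary wave number.

Write $B_\rho=\{|x|\le\rho\}$ and let $P_0$ be the projection onto $\ker H$. For $f\in L^2$ put
$$g_\pm=\mathcal FW_\pm^*f,\qquad p(k)=\|g_\pm(k)\|^2_{L^2(\mathbb S^2)}.$$
Then $g_+=Sg_-$, and $p(k)\,dk$ is the spectral measure of $f$ at positive energies $k^2$.

**Lemma 1.** - *Let $f\in L^2$ be real, supported in $B_\rho$ and orthogonal to the negative spectral subspace of $H$. Let $\kappa>0$, and suppose that $w=(H+\kappa^2)^{-1}f$ is nonnegative outside some ball. If $\gamma\in\mathbb R$ and $\int_0^1k^\gamma p\,dk<\infty$, then*
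$$\int_0^\infty\operatorname{Re}\Big[e^{2ik\rho}\Big(\frac k{k+i}\Big)^\gamma\langle g_-,Sg_-\rangle\Big]\frac{dk}{k^2+\kappa^2}\le0.\tag4$$
*If in addition $\operatorname{Re}(e^{-i\pi\gamma/2}z)>0$ on $\Gamma$, then*
$$\int_0^\infty\frac{\min(k,1)^\gamma\,p(k)}{k^2+\kappa^2}\,dk\le C\|f\|^2,\tag5$$
*where $C$ depends only on $V$, $\gamma$ and $\rho$.*

**Proof.** - The function $\xi(t)=\cos(tD)f=\operatorname{Re}e^{-itD}f$ solves $\xi_{tt}+H\xi=0$. By finite propagation speed it is supported in $B_{\rho+|t|}$. The invariance principle gives
$$e^{-itD}f-P_0f-e^{-itD_0}W_+^*f\to0\qquad(t\to+\infty).$$
Free waves have the asymptotic form [18]
$$r\,(e^{-itD_0}\varphi)(r\omega)=\frac{-i}{\sqrt{2\pi}}\int_0^\infty e^{ik(r-t)}(\mathcal F\varphi)(k,\omega)\,dk+o(1)\quad\text{in }L^2(dr\,d\omega).$$
Define $g(k)=-ig_+(k)$ and $g(-k)=\overline{g(k)}$ for $k>0$, and let
$$G(s,\omega)=\frac1{2\sqrt{2\pi}}\int_{\mathbb R}e^{iks}g(k,\omega)\,dk .$$
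Then $G$ is real, and
$$r\,[\xi(t)-P_0f](r\omega)-G(r-t,\omega)\to0\quad\text{in }L^2(dr\,d\omega).\tag6$$
The norm of $P_0f$ on $|x|>t-\text{const}$ tends to zero, so $G(s,\omega)=0$ for $s>\rho$. Therefore
$$g(k,\omega)=\sqrt{2/\pi}\int_{-\infty}^\rho e^{-iks}G(s,\omega)\,ds,$$
and $e^{ik\rho}g$ belongs to the $L^2(\mathbb S^2)$-valued Hardy class $\mathcal H^2$ of the upper half-plane.

Next I show that $g(i\kappa,\omega)\ge0$. We have $\kappa w=\int_0^\infty e^{-\kappa t}\xi(t)\,dt$. Take $0\le b\in L^2(\mathbb S^2)$ and $n>\rho$. Substituting $r=n+y$ and $t=n+\tau$ gives
$$\kappa\int_n^{n+1}\!\!\int re^{\kappa r}w(r\omega)\,b\,d\omega\,dr=\int_{-\rho}^\infty\Big[\int_0^1\!\!\int e^{\kappa(y-\tau)}(n+y)\,\xi\big(n+\tau,(n+y)\omega\big)\,b\,d\omega\,dy\Big]d\tau .$$
The bracket is bounded by $e^{\kappa(1-\tau)}\|f\|\|b\|$. By (6) and dominated convergence, the right side tends to $\iint e^{\kappa s}G\,b\,d\omega\,ds$ as $n\to\infty$. The left side is nonnegative for large $n$, which proves the claim.

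Now form the scalar function
$$\Phi(k)=-\int_{\mathbb S^2}g(k,\omega)\,g(k,-\omega)\,d\omega .$$
Then $e^{2ik\rho}\Phi\in\mathcal H^1$, $\Phi(i\kappa)\le0$, and $\Phi(-k)=\overline{\Phi(k)}$ for real $k$. Since $V$ and $f$ are real, $W_-^*f=\overline{W_+^*f}$, that is, $g_-(k,\omega)=\overline{g_+(k,-\omega)}$. Hence
$$\Phi(k)=\langle g_-,g_+\rangle=\langle g_-,S(k)g_-\rangle\qquad(k>0).$$
For $0<\varepsilon<1$, the principal power $[(k+i\varepsilon)/(k+i)]^\gamma$ is bounded and analytic in the upper half-plane, and positive at $i\kappa$. Multiply it by $e^{2ik\rho}\Phi$, apply the Poisson formula at $i\kappa$, and let $\varepsilon\to0$ by dominated convergence. This gives (4).

As $k\downarrow0$, the factor multiplying $\langle g_-,Sg_-\rangle$ in (4) is $k^\gamma e^{-i\pi\gamma/2}(1+o(1))$. The set $\Gamma$ is compact and $S(k)$ is unitary. Under the additional hypothesis, the real part in (4) is thus at least $ck^\gamma p(k)$ on some interval $(0,k_1)$, with $c,k_1>0$ independent of $f$ and $\kappa$. The integral over $(k_1,\infty)$ is $O(\|f\|^2)$, and (5) follows. ∎

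**Proof of Theorem 3.** - Translations do not change the spectrum of $S(k)$, so take $B=B_\rho$. Since $H\ge0$, the operator $(H+\kappa^2)^{-1}$ preserves positivity. For $f\ge0$ supported in $B$, (4) with $\gamma=0$ gives
$$\cos\beta\int_0^{k_1}\frac{p\,dk}{k^2+\kappa^2}\le\frac{\|f\|^2}{k_1^2}.$$
Hence $\langle f,(H+\kappa^2)^{-1}f\rangle\le(1+\sec\beta)k_1^{-2}\|f\|^2$. Replacing $f$ by $|f|$ extends this to every $f$ supported in $B$. Equivalently, $\mathbf 1_B\le(1+\sec\beta)k_1^{-2}(H+\kappa^2)$. Let $\kappa\to0$. ∎

To apply Lemma 1 to a resonance $u$, I use two tools of criticality theory, the ground-state representation and null sequences [19]. Choose $R$ with $u>0$ on $|x|\ge R-1$, and put $\Omega=\{|x|>R\}$. Harnack's inequality and interior estimates give $|\nabla u|\le Cu$ in $\Omega$. The quadratic form $q$ of $H$ satisfies
$$q(\varphi)=\int_\Omega u^2|\nabla(\varphi/u)|^2,\qquad\varphi\in H_0^1(\Omega).\tag7$$
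Let $\psi_j$ equal $1$ for $|x|\le j$, equal $2-\log|x|/\log j$ for $j\le|x|\le j^2$, and vanish beyond. Then
$$\psi_j\uparrow1,\qquad\int u^2|\nabla\psi_j|^2=O(1/\log j).\tag8$$

This proves the earlier claim about simplicity. If $H\ge0$, there is a positive solution $u_0$ on $\mathbb R^3$ [19]. For any real solution $v=O(u)$,
$$\int u_0^2|\nabla(v\psi_j/u_0)|^2=q(v\psi_j)=\int v^2|\nabla\psi_j|^2\to0 .$$
So every such $v$, including $u$, is a multiple of $u_0$.

For $\kappa>0$ define
$$E(\kappa)=\min\Big\{\int_\Omega u^2\big(|\nabla h|^2+\kappa^2h^2\big):\ uh\in H^1(\Omega),\ h|_{\partial\Omega}=1\Big\}.$$
The minimizer $h$ satisfies $0\le h\le1$ by truncation, and $U=uh$ solves $(H+\kappa^2)U=0$ in $\Omega$.

**Lemma 2.** - *The following hold, with all limits taken as $\kappa\to0$.*

*(i) The spectral subspace of $H$ for $(-\infty,0]$ is finite-dimensional.*

*(ii) $E=\kappa^2\int_\Omega uU\to0$, $\|U\|\to\infty$ and $\kappa^2=o(E)$.*

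*(iii) $\|u-U\|^2_{H^1(\Omega\cap B_\rho)}=o(E)$ for each fixed $\rho$.*

*(iv) If $w\in H^1(\Omega)$ solves $(H+\kappa^2)w=0$ and $au\le w\le bu$ on $\partial\Omega$, then $aU\le w\le bU$ in $\Omega$.*

*(v) If $w\in H^2(\mathbb R^3)$ is real and $O(U)$ at infinity, and $f=(H+\kappa^2)w$ has compact support, then $\langle f,u\rangle=\kappa^2\langle w,u\rangle$.*

*(vi) If $u$ has order $\nu$, then $E=\kappa^{2\nu-1+o(1)}$.*

**Proof.** - (i) Put $B=B_{R+2}$. Take smooth cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $B$ and $\chi_2$ in $\Omega$. Then
$$q(\varphi)=q(\chi_1\varphi)+q(\chi_2\varphi)-\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|\varphi|^2 .$$
With (7), this gives $q(\varphi)\ge c\|\nabla\varphi\|^2_{L^2(B)}-C\|\varphi\|^2_{L^2(B)}$. On the subspace in question $q\le0$, so its restrictions to $B$ form a finite-dimensional space by Rellich's theorem. Restriction is injective. Indeed, if $\varphi$ vanishes on $B$, then (7) makes $\varphi/u$ constant in $\Omega$, hence zero.

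(ii) Suppose $u\psi\in H^1(\Omega)$ and $\psi$ equals a constant $t$ on $\partial\Omega$. The Euler equation, tested with $\psi-th$, gives
$$\int_\Omega u^2(\nabla h\cdot\nabla\psi+\kappa^2h\psi)=tE.\tag9$$
Taking $\psi=\psi_j$ and $j\to\infty$ yields the formula for $E$. Using $\psi_j$ as a trial function shows that $E\to0$. By Poincaré's inequality and elliptic regularity up to $\partial\Omega$, it follows that $h\to1$ uniformly on bounded sets. Since $u\notin L^2$, Fatou's lemma gives $E/\kappa^2\ge\|U\|^2\to\infty$.

(iii) Let $t=\sup_{\Omega\cap B_\rho}(1-h)$, so that $t\to0$. Insert $\psi=(h-1+t)_+$ in (9). This gives $\int_{\Omega\cap B_\rho}u^2|\nabla h|^2\le tE$. Poincaré's inequality for $1-h$ completes the estimate.

(iv) Test the equations for $w-bU$ and $aU-w$ with their positive parts, and use (7).

(v) Testing with $u\psi_j$ gives, for large $j$,
$$\langle f,u\rangle=\kappa^2\langle w,u\psi_j\rangle+\int(u\nabla w-w\nabla u)\cdot\nabla\psi_j .$$
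The last term tends to zero by (8) and $|\nabla u|\le Cu$. Also $wu$ is integrable by (ii).

(vi) Fix $\varepsilon>0$. The trial function $\min\{1,(2-\kappa|x|)_+\}$ gives $E\le C\kappa^{2\nu-1-\varepsilon}$. For the lower bound, $E$ is at least a constant times the angular integral of
$$\int_R^\infty r^{2-2\nu-\varepsilon}\big(|\partial_rh|^2+\kappa^2h^2\big)\,dr .$$
If $h\ge1/2$ on $[R,1/\kappa]$ along a ray, the second term contributes at least $c\kappa^{2\nu-1+\varepsilon}$. Otherwise the Cauchy-Schwarz inequality bounds the first term below by $\frac14\big(\int_R^{1/\kappa}r^{2\nu+\varepsilon-2}dr\big)^{-1}\ge c\kappa^{2\nu-1+\varepsilon}$. ∎

Let $e_1,\dots,e_N$ be real orthonormal eigenfunctions spanning the negative subspace, with eigenvalues $\lambda_i$. From now on $\kappa^2<\frac12\min|\lambda_i|$.

**Proof of Theorem 1.** - Suppose that $\operatorname{Re}z>0$ on $\Gamma$. Fix $\chi\in C_c^\infty$ with $\chi=1$ on $B_{R+1}$, and set $w^0=\chi u+(1-\chi)U$. Then
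$$f^0=(H+\kappa^2)w^0=\kappa^2\chi u+[-\Delta,\chi](u-U),$$
so $\|f^0\|^2=o(E)$ by (ii) and (iii). Choose real $b_1,\dots,b_N\in C_c^\infty$ dual to the $e_i$, and put
$$w=w^0-\sum_i\langle w^0,e_i\rangle b_i,\qquad f=(H+\kappa^2)w .$$
The coefficients are $\langle f^0,e_i\rangle/(\lambda_i+\kappa^2)=o(\sqrt E)$. Thus $f$ is orthogonal to all $e_i$ and is supported in a fixed ball $B_\rho$, outside which $w=U\ge0$. Moreover
$$\|f\|^2=o(E),\qquad\|w-u\|^2_{L^2(B_\rho)}=o(E).$$
By (v) and (ii),
$$\langle f,w\rangle=\kappa^2\langle w,u\rangle+\langle f,w-u\rangle=E\,(1+o(1)).\tag{10}$$

On the other hand, the spectral theorem gives
$$\langle f,w\rangle=\int_0^\infty\frac{p\,dk}{k^2+\kappa^2}+\kappa^2\|P_0w\|^2 .$$
The integral is $o(E)$ by (5) with $\gamma=0$. The functions $w$ are bounded in $L^2_{\rm loc}$ while $\|w\|\to\infty$, so $w/\|w\|$ tends weakly to zero. Since $P_0$ has finite rank, $\|P_0w\|=o(\|w\|)$. Finally, $U\le u$ and (ii) give $\kappa^2\|w\|^2\le E(1+o(1))$. Hence $\langle f,w\rangle=o(E)$, contradicting (10).

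So $\Gamma$ contains a point with $\operatorname{Re}z\le0$. Such a point has $|z-1|\ge\sqrt2$, and (2) follows from $k^2\sigma\ge\pi\|S-1\|^2$. ∎

**Proof of Theorem 2.** - The functions $u,e_1,\dots,e_N$ are linearly independent. Choose a real $f\in C_c^\infty$ with $\langle f,u\rangle=1$ and all $\langle f,e_i\rangle=0$, and enlarge $R$ so that $B_R$ contains its support. Put
$$w=(H+\kappa^2)^{-1}f,\qquad m(\kappa)=\langle f,w\rangle>0,\qquad M=\max_{B_R}|w| .$$
By (iv), $|w|\le CMU$ in $\Omega$. Then (v) and (ii) give $1=\kappa^2\langle w,u\rangle\le CM(E+\kappa^2)$, so $M\to\infty$.

By elliptic estimates, every sequence $\kappa\to0$ has a subsequence along which $w/M$ converges locally uniformly to a nonzero solution $v=O(u)$ of $Hv=0$. Simplicity gives $v=au$, and $m/M\to a$. Thus $w/m\to u$ locally uniformly. By (iv), $w=(1+o(1))\,mU$ uniformly in $\Omega$, so $w\ge0$ there for small $\kappa$. Applying (v) again gives $mE\to1$. In particular $m\to\infty$ and $\kappa^2m\to0$, and the latter implies $P_0f=0$. By (vi),
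$$m(\kappa)=\int_0^\infty\frac{p\,dk}{k^2+\kappa^2}=\kappa^{1-2\nu+o(1)}.\tag{11}$$

Suppose that (3) fails. Separate the compact convex set $\operatorname{conv}\Gamma$ from the ray by a line. This gives an angle $\alpha$ with $\operatorname{Re}(e^{-i\alpha}z)>0$ on $\Gamma$ and $\cos(\pi\nu-\alpha)\le0$. A small change of $\alpha$ makes the last inequality strict. Modulo $2\pi$ we may then write $\alpha=\pi\gamma/2$ with
$$2\nu-3<\gamma<2\nu-1 .$$
By (11), $\int_0^\kappa p\,dk\le2\kappa^2m(\kappa)=\kappa^{3-2\nu+o(1)}$. A dyadic decomposition therefore shows that $\int_0^1k^\gamma p\,dk<\infty$. So (5) applies, and letting $\kappa\to0$ gives $\int_0^1k^{\gamma-2}p\,dk<\infty$.

For $k\le1$ and $\gamma<2$ we have $k^{2-\gamma}/(k^2+\kappa^2)\le\kappa^{-\max(\gamma,0)}$. Hence $m=O(\kappa^{-\max(\gamma,0)})$. This contradicts $m\to\infty$ if $\gamma\le0$, and contradicts (11) if $\gamma>0$. Thus (3) holds.

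Now let $S(k)\to S(0)$ in norm. Then $\Gamma=\operatorname{spec}S(0)$, and $\liminf k^2\sigma\ge\pi\|S(0)-1\|_{\rm HS}^2$ by lower semicontinuity. Let $\delta^-\le0\le\delta^+$ be the extreme phases of $\operatorname{spec}S(0)$. If $\delta^+-\delta^-\ge\pi/2$, then $\sin^2\delta^++\sin^2\delta^-\ge1$. Otherwise (3) places $e^{i\pi\nu}$ on the arc with angles $[2\delta^-,2\delta^+]$, so one of $\sin^2\delta^\pm$ is at least $\sin^2(\pi\nu/2)$. Either case gives the stated bound.

When $V$ and $u$ are radial, both proofs can be carried out among radial functions. There $S(k)$ acts as $e^{2i\eta(k)}$, and the regular zero-energy solution is unique up to a factor. If $e^{2i\eta}$ converges, (3) shows that its limit is $e^{i\pi\nu}$. ∎

**Proof of Theorem 4.** - In both parts take a smooth $\phi>0$ on $(0,\infty)$ with $\phi=r$ near $0$, and put $V=\phi''/\phi$ and $u=\phi/r$. Then $Hu=0$ and $H\ge0$.

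(a) This is the classical inverse-square computation [3]. Let $\phi=r^{1-\nu}$ for $r\ge1$. The regular s-wave solution has logarithmic derivative $1-\nu+O(k^2)$ at $r=1$. For $r\ge1$ it is therefore proportional to
$$\sqrt r\,\big[J_{1/2-\nu}(kr)+O(k^{3-2\nu})\,Y_{1/2-\nu}(kr)\big],$$
so $\eta\to\pi\nu/2$ modulo $\pi$.

Take $\nu=1/2$ and angular momentum $l\ge1$. By simplicity, the regular zero-energy solution is not the decaying one. The same matching shows that the phase shift tends to $\frac\pi2\big(l+\frac12-\sqrt{l(l+1)}\big)\in(0,\pi/4)$. Sturm comparison with $\pm C/r^2$ shows that it is $O(1/l)$ uniformly in $k$. Hence $\|S(k)-1\|\to\sqrt2$.

(b) I adapt the potential to a Prüfer angle, as in constructions of embedded singular spectrum [20]. For $r\ge1$ let $\phi=\exp\int_1^rQ$, so that $V=Q'+Q^2$. For the regular solution $y$ at wave number $k$, define $\vartheta$ by $\cot\vartheta=(y'-Qy)/(ky)$. Then
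$$\vartheta'=k+Q\sin2\vartheta,\qquad\eta(k)=\lim_{r\to\infty}(\vartheta-kr)\pmod\pi .$$
Take $k_1$ small, $k_{n+1}=k_n^3$ and $L_n=k_n^{-1/\mu}$. Let $Q=0$ outside the disjoint blocks $(L_n,2L_n)$. Fix $0\le a\in C_c^\infty(1,2)$ with $\int a=2$.

Construct the blocks in order. On the $n$th, write $k=k_n$, $L=L_n$ and $A(r)=tL^{-1}a(r/L)$, with $t\in[0,2\pi]$. Starting from the value of $\vartheta(L)$ fixed by the earlier blocks, solve
$$\vartheta'=k+A\sin^22\vartheta,\qquad\text{and put}\quad Q=A\sin2\vartheta .$$
Then $|Q'|+Q^2=O(k/L)=O(r^{-1-\mu})$, which gives (1).

Substituting $k=\vartheta'-A\sin^22\vartheta$ and integrating by parts shows that $\int Ae^{2i\vartheta}$ and $\int Ae^{4i\vartheta}$ are $O(1/(kL))$ over every subinterval of the block. Since $\sum(k_nL_n)^{-1}<\infty$, the integral $\int^\infty Q$ converges, and $u$ is a half-bound state. It is simple because $H\ge0$. A zero eigenfunction would be $O(u)$ by the argument for (iv) at $\kappa=0$, so there are no bound states.

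The gain of $\vartheta-kr$ across the block is continuous in $t$, vanishes at $t=0$, and equals $t+O(1/(kL))$. We can thus choose $t$ so that $\vartheta-kr$ leaves the block with any prescribed value $\alpha_n$ modulo $\pi$. By the same integration by parts, a later block $j$ changes this value by at most
$$\frac C{k_n}\int_{L_j}^{2L_j}\big(|Q'|+Q^2\big)\,dr=O(k_j/k_n).$$
Hence $\eta(k_n)=\alpha_n+O(k_n^2)$ modulo $\pi$. Take the $\alpha_n$ with odd $n$ dense modulo $\pi$, and $\alpha_n=0$ for even $n$. Then $\Gamma_0$ is the whole circle, and $\sigma_0(k_n)=O(k_n^2)$ for even $n$. ∎

Within the scattering picture of [1], a zero-energy resonance therefore makes the cross section of a quantum universe unbounded at threshold for every short-range potential. For decay slower than $r^{-2}$, the s-wave cross section need not tend to infinity and $\eta(0)$ need not exist. I have not determined whether $2\pi$ can be raised for the total cross section, or for half-bound states alone. The picture itself remains an assumption, and Wheeler-DeWitt operators with growing potentials or indefinite kinetic terms lie outside (1).
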